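\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\zcl}{\operatorname{zcl}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\G}{\widetilde G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Topological complexity of oriented Grassmannians]{Topological complexity of oriented Grassmann manifolds up to a logarithmic term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Grassmann manifold $\G_{n,k}$ of oriented $k$-planes in $\R^n$, $3\le k\le n/2$, has topological complexity $2\lfloor k/2\rfloor(n-k)+O(k\log n)$. For $k=3$ we obtain $2n-6-\alpha(n-3)\le\TC(\G_{n,3})\le2n-3$, where $\alpha$ is the binary digit sum, and we compute the Lusternik--Schnirelmann category for all $n$ except $n=4^j+2$, $j\ge2$. We also prove the conjecture of Colovi\'c, Prvulovi\'c and Radovanovi\'c on the $\Z_2$-zero-divisor cup-length of $\G_{n,3}$.
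\end{abstract}

\maketitle

\section{Introduction}

The Schwarz genus of a fibration is the least number of open sets which cover the base and admit local sections. For a path connected space $X$, the genus of the based path fibration is the Lusternik--Schnirelmann category $\cat(X)$, and the genus of the endpoint fibration $X^I\to X\times X$ is Farber's topological complexity $\TC(X)$ \cite{Farber}. Both invariants are unreduced in this paper. They exceed, respectively, the cup-length and the zero-divisor cup-length of $X$ over any field.

Let $\G_{n,k}$ be the manifold of oriented $k$-planes in $\R^n$, where $n\ge2k$. Both invariants are known for $k\le2$ (see \cite[Section 1]{JOPS}). For $k\ge3$, work has concentrated on the two cohomological bounds. The $\Z_2$-cup-length was computed for $k=3$ by Colovi\'c and Prvulovi\'c \cite{CP}, following Fukaya \cite{Fukaya}, and for $k=4$ by Suboti\'c \cite{Subotic}. Ramani \cite{Ramani} found the rational zero-divisor cup-length. Colovi\'c, Prvulovi\'c and Radovanovi\'c \cite{CPR} computed the zero-divisor cup-length $\zcl(W_n)$ of the subalgebra $W_n\subset H^*(\G_{n,3};\Z_2)$ generated by the Stiefel--Whitney classes of the tautological bundle, and deduced that
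\begin{equation}\label{old}
\TC(\G_{n,3})\ge2+\zcl(W_n).
\end{equation}
For $n\ge15$ this bound lies between $n$ and $11n/7$, while the dimensional upper bound is $3n-8$. They also conjectured that $\zcl_{\Z_2}(\G_{n,3})=1+\zcl(W_n)$ for all $n\ge6$. Bounds of the same kind for $k=4$ and $n$ close to a power of two are given in \cite{JOPS}.

We prove this conjecture (Theorem \ref{thm:zcl}), so (\ref{old}) is all that the $\Z_2$-zero-divisor cup-length can give. Our main result is that the topological complexity is considerably larger, and can be determined up to a logarithmic term. Let $\alpha(j)$ be the number of ones in the binary expansion of $j$. We show in Theorem \ref{thm:TC3} that
\[2n-6-\alpha(n-3)\le\TC(\G_{n,3})\le2n-3\qquad(n\ge6).\]
The lower bound is strictly better than (\ref{old}) for every $n\ge16$. More generally, Theorem \ref{thm:main} gives explicit bounds which imply
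\[\TC(\G_{n,k})=2\lfloor k/2\rfloor(n-k)+O(k\log n)\qquad(3\le k\le n/2),\]
with an absolute implied constant. Finally, let $\nu$ denote the $2$-adic valuation. In Theorem \ref{thm:cat3} we prove that, unless $n-2$ is a power of four, $\cat(\G_{n,3})$ equals $n-2$ when $\nu(n-2)$ is odd and $n-1$ when $\nu(n-2)$ is even. We do not obtain the exact value of the topological complexity.

There are two main tools. For the lower bounds we pass to a space on which $w_2$ has an integral lift $x$, and use the $2$-adic valuation of a power of $x$ in place of its nonvanishing modulo $2$ (Lemma \ref{divisibility}). The resulting estimates resemble in form those obtained with Brown--Peterson cohomology by Davis \cite{Davis} for projective spaces and by Minowa \cite{Minowa} for lens spaces. For the upper bounds we combine the transfer of Becker and Gottlieb \cite{BG} with the stable cohomotopy Euler class, which goes back to Becker and Larmore and which we use in the form given by Klein and Williams \cite{KW}.

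Section \ref{prel} collects background material and three computations. The bounds for arbitrary $k$ are proved in Section \ref{general} and refined for $k=3$ in Section \ref{three}. The conjecture is settled in Section \ref{comp}.

Throughout the paper $3\le k\le n/2$, and we write
\[X=\G_{n,k},\qquad q=n-k,\qquad r=\lfloor k/2\rfloor.\]
The tautological bundle over $X$ is $\gamma$, and $G_{n,k}$ is the unoriented Grassmannian.

\section{Preliminaries}\label{prel}

\subsection{Background on the Schwarz genus}

We write $*$ for the fiberwise join. By \cite{Schwarz}, a fibration $E$ over a paracompact base has genus at most $N$ if and only if $E^{*N}$ has a section, and the primary obstruction to a section of a join is the cup product of the primary obstructions of the factors. We also use the inequalities
\begin{equation}\label{standard}
\TC(X)\le2\cat(X)-1,\qquad\cat(X)\le\tfrac12\dim X+1.
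\end{equation}
The first is \cite[Theorem 5]{Farber}, and the second holds because $X$ is simply connected \cite{CLOT}.

The unreduced fiberwise suspension $\Sigma E$ of a fibration $E\to X$ has two sections $s_-$ and $s_+$, given by the poles. Take $s_-$ as the fiberwise base point. The \emph{stable Euler class} of $E$ is the fiberwise stable homotopy class of
\begin{equation}\label{euler}
\varepsilon:X\times S^L\to S^L\wedge_X\Sigma E,\qquad\varepsilon(b,u)=u\wedge s_+(b).
\end{equation}

\begin{theorem}[{\cite[Corollary 3.4]{KW}}]\label{thm:KW}
If the fiber of $E\to X$ is $c$-connected, $\dim X\le2c+1$, and the stable Euler class vanishes, then $E$ has a section.
\end{theorem}

For a cohomology class $a$ of a space $Y$, let $z(a)=a\times1-1\times a$, a class on $Y\times Y$. If $U\subset X\times X$ admits a section of the endpoint fibration, then $U$ deforms into the diagonal, so $z(a)|_U=0$ for every class $a$ on $X$.

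\subsection{Two characteristic numbers}

Let $\zeta$ be the tautological bundle over $G_{n,2r}$ and $\lambda=\det\zeta$. The bundle
\[\eta=\zeta\oplus\lambda\]
is canonically oriented. We keep the same letters for restrictions and pullbacks of these bundles.

\begin{lemma}\label{parity}
The number $\langle w_2(\eta)^j,[G_{j+2,2}]\rangle\in\Z_2$ is nonzero if and only if $\nu(j+1)$ is even.
\end{lemma}

\begin{proof}
Call this number $c_j$. Let $a,b$ be the standard generators of the $\Z_2$-cohomology of $\R P^{j+1}\times\R P^{j+1}$. The pairs of orthogonal lines form a hypersurface dual to $a+b$. It is the projective bundle of $\zeta$, on which $a$ restricts to the generator of each fiber and $w(\eta)=(1+a)(1+b)(1+a+b)$. Hence $c_j$ is the coefficient of $a^{j+1}b^{j+1}$ in $a(a+b)(a^2+ab+b^2)^j$. This is the constant term of $(1+s)L_j(s)$, where $L_j(s)=(s^{-1}+1+s)^j$.

Since $L_j(s)=L_j(s^{-1})$ and $L_j(1)=1$, the constant term of $L_j$ is $1$. Its coefficient of $s^{-1}$ is therefore $1+c_j$. Now $L_{2j}(s)=L_j(s^2)$ gives $c_{2j}=1$, and $(1+s)L_{2j+1}(s)=(s^{-1}+s^2)L_j(s^2)$ gives $c_{2j+1}=1+c_j$. The lemma follows by induction.
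\end{proof}

Let $J=SO(2r+q)/(U(r)\times SO(q))$ be the manifold of $2r$-planes in $\R^{2r+q}$ equipped with an orthogonal complex structure. It is a complex flag manifold of complex dimension $D=rq+\binom r2$. Let $x\in H^2(J;\Z)$ be the first Chern class of its tautological bundle.

\begin{lemma}\label{degree}
The integer $\Delta=|\langle x^D,[J]\rangle|$ is nonzero, and
\[D-\nu(\Delta)\ge r(q-\alpha(q)-1)+\alpha(D).\]
\end{lemma}

\begin{proof}
Up to sign, $x$ corresponds to the weight $\omega=e_1+\dots+e_r$. The Borel--Hirzebruch degree formula \cite[Theorem 24.10]{BH} states that $\Delta=D!\prod_\beta(\omega,\beta)/(\rho,\beta)$. Here $\beta$ runs over the positive roots not orthogonal to $\omega$, and $\rho$ is half the sum of all positive roots, so that $\rho_i=q/2+r-i$.

For $i\le r$ put $a=r-i$. The roots $e_i\pm e_j$ with $j>r$, together with $e_i$ if $q$ is odd, contribute $\frac2{q+2a}\cdot\frac{a!}{(q+a-1)!}$. The roots $e_i+e_j$ with $i<j\le r$ contribute $\prod_{0\le a<b<r}\frac2{q+a+b}$. Since $\prod_{a=0}^b(q+a+b)=(q+2b)!/(q+b-1)!$, we get
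\[\Delta=2^{\binom{r+1}2}D!\prod_{b=0}^{r-1}\frac{b!}{(q+2b)!}.\]
Legendre's formula $\nu(j!)=j-\alpha(j)$ now gives
\[\nu(\Delta)=\binom{r+1}2-\alpha(D)+\sum_{b=0}^{r-1}\big(\alpha(q+2b)-\alpha(b)\big),\]
and each term of the sum is at most $\alpha(q)$.
\end{proof}

\subsection{The polynomials $g_j$}

In $R=H^*(BSO(3);\Z_2)=\Z_2[w_2,w_3]$ one has $\Sq w_2=w_2+w_3+w_2^2$ and $\Sq w_3=w_3(1+w_2+w_3)$. As in \cite{CP,CPR}, let $g_j$ be the component of degree $j$ of $g=(1+w_2+w_3)^{-1}$. Then $g_{2j}\equiv w_2^j\pmod{w_3}$, and $g=(1+w_2+w_3)g^2$ yields the known identities
\begin{equation}\label{doubling}
g_{2j}=g_j^2+w_2g_{j-1}^2,\qquad g_{2j+3}=w_3g_j^2.
\end{equation}
The next proof uses the substitution $y\mapsto w_2y^2$, in the manner of Kameko's work on the hit problem \cite{Kameko}.

\begin{lemma}\label{hit}
If $m\ge3$ is not a power of two, then there are homogeneous $y_i\in R$, of degree $m-2-2^i$, such that
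\[w_2^{m-1}g_m=\sum_{i=0}^{\nu(m)}\Sq^{2^i}(w_2^my_i).\]
\end{lemma}

\begin{proof}
For odd $m$ take $y_0=g_{(m-3)/2}^2$ and use (\ref{doubling}). We now pass from $m$ to $2m$. By (\ref{doubling}) and the Cartan formula,
\begin{align*}
w_2^{2m-1}g_{2m}&=w_2(w_2^{m-1}g_m)^2+w_2^{2m}g_{m-1}^2,\\
w_2(\Sq^jy)^2&=\Sq^{2j}(w_2y^2)+(w_2\Sq^{j-1}y)^2.
\end{align*}
The operations $\Sq^j$ with $j<2^{\nu(m)}$ commute with multiplication by $w_2^m$. Hence
\[w_2^{2m-1}g_{2m}=\sum_{i=0}^{\nu(m)}\Sq^{2^{i+1}}(w_2^{2m+1}y_i^2)+w_2^{2m}u^2,\qquad u=g_{m-1}+w_2\sum_{i=0}^{\nu(m)}\Sq^{2^i-1}y_i.\]
Write $u=cw_2^{(m-1)/2}+w_3v$ with $c\in\Z_2$, where the first term is absent for even $m$. For odd $m$ we have $u=g_{(m-1)/2}^2$ by (\ref{doubling}), so $c\ne0$ only if $m\equiv1\pmod4$. In that case $w_2^{3m-1}=\Sq^2(w_2^{3m-2})$, because $3m-2\equiv1\pmod4$. So in all cases
\[w_2^{2m}u^2=\Sq^2(cw_2^{3m-2})+\Sq^1(w_2^{2m+1}w_3v^2),\]
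which has the required form.
\end{proof}

\section{The topological complexity of $\G_{n,k}$}\label{general}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $3\le k\le n/2$, $q=n-k$ and $r=\lfloor k/2\rfloor$. Then
\begin{align*}
r(q-\alpha(q)-1)+2&\le\cat(\G_{n,k})\le rq+2,\\
2r(q-\alpha(q)-1)+2&\le\TC(\G_{n,k})\le2rq+3.
\end{align*}
In particular, $\TC(\G_{n,k})/(2rq)\to1$ as $n\to\infty$, uniformly in $k$.
\end{theorem}

\subsection{The lower bound}

We call an integral cohomology class \emph{even on $U$} if its restriction to $U$ is divisible by $2$. Equivalently, its reduction modulo $2$ vanishes on $U$. For $e=0$ the next lemma is the usual cup-length estimate.

\begin{lemma}\label{divisibility}
Let $U_1,\dots,U_N$ be an open cover of a space $Y$. Suppose that $x\in H^2(Y;\Z)$ and $y_1,\dots,y_N\in H^*(Y;\Z)$ are even on every $U_i$. Then $x^ey_1\cdots y_N$ is divisible by $2^{e+1}$ for every $e\ge0$.
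\end{lemma}

\begin{proof}
Fix a singular cocycle $\tilde x$ representing $x$, and let $\Lambda=\Z[t]/(t^{e+1})$, with $t$ of degree $-2$. For open sets $B\subset A\subset Y$ put $C(A,B)=C^*(A,B;\Z)\otimes\Lambda$, and consider the cochain map
\[f:C(A,B)\to C(A,B),\qquad f(c)=2c-t\,\tilde x\smile c.\]
Cochain groups are torsion-free, so by looking at the lowest power of $t$ we see that $f$ is injective. Let $h(A,B)$ be the cohomology of its cokernel. By the snake lemma, $h$ has long exact sequences of triples, and by the five lemma it satisfies excision. Since $f$ commutes with multiplication by cochains on the right, $h(A,B)$ is naturally a right $H^*(A;\Z)$-module.

We claim that
\begin{equation}\label{killed}
2\,h(A,B)=0\quad\text{if $A\subset U_i$ for some $i$.}
\end{equation}
Indeed, on $A$ we can write $\tilde x=2s+\delta v$ with $s$ a cocycle. Thus $f$ is cochain homotopic to $2u$, where $u(c)=c-t\,s\smile c$. The map $u$ is an automorphism because $t$ is nilpotent. Homotopic maps have isomorphic mapping cones, and the cone of an injective map is quasi-isomorphic to its cokernel. So $h(A,B)$ is isomorphic as a group to the cohomology of $C(A,B)/2C(A,B)$, which proves (\ref{killed}).

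Let $V_j=U_1\cup\dots\cup U_j$. We show by induction that the image of $y_1\cdots y_j$ in $h(Y,\emptyset)$ lifts to some $b_j\in h(Y,V_j)$. Let $b_0$ be the class of $1$. Given $b_{j-1}$, the restriction of $b_{j-1}y_j$ to
\[h(V_j,V_{j-1})\cong h(U_j,U_j\cap V_{j-1})\]
vanishes by (\ref{killed}), since $y_j$ is even on $U_j$. The exact sequence of the triple $(Y,V_j,V_{j-1})$ provides $b_j$.

As $h(Y,V_N)=0$, the class $y=y_1\cdots y_N$ maps to zero in $h(Y,\emptyset)$. Therefore $y=(2-tx)\sum_{i=0}^ec_it^i$ for some $c_i\in H^*(Y;\Z)$. Comparing coefficients gives $y=2c_0$ and $xc_{i-1}=2c_i$ for $1\le i\le e$. Hence $x^ey=2^{e+1}c_e$.
\end{proof}

\begin{corollary}\label{count}
Let $Y$ be a closed oriented manifold covered by $N$ open sets, on each of which $x\in H^2(Y;\Z)$ is even. Let $y,c\in H^*(Y;\Z)$, and suppose that $I=\langle x^dyc,[Y]\rangle\ne0$. Then:
\begin{itemize}
\item[(a)] $N\ge d+1-\nu(I)$;
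\item[(b)] $N\ge d+2-\nu(I)$, if $y$ is also even on each of the sets.
\end{itemize}
\end{corollary}

\begin{proof}
In (a) we may assume $N\le d$. Apply Lemma \ref{divisibility} with all $y_i=x$ and $e=d-N$. In (b) we may assume $N\le d+1$, and we take instead $y_N=y$ and $e=d+1-N$. In both cases $\nu(I)\ge e+1$.
\end{proof}

Let $\varphi:Y\to X$ be a map such that $\varphi^*w_2(\gamma)$ is the reduction of an integral class $x$. Taking preimages, we obtain a cover of $Y$ by $\cat(X)$ open sets on which $x$ is even. Likewise we obtain a cover of $Y\times Y$ by $\TC(X)$ open sets on which $z(x)$ is even. Corollary \ref{count} will always be applied to these covers.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
Define $\varphi:J\to X$ by giving a plane its complex orientation and, if $k$ is odd, adding the last coordinate axis of $\R^n=\R^{2r+q}\oplus\R$. Then $x$ reduces to $\varphi^*w_2(\gamma)$. We have $\langle z(x)^{2D},[J\times J]\rangle=\pm\binom{2D}D\Delta^2$ and $\nu\binom{2D}D=\alpha(D)$. Corollary \ref{count}(a) gives
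\[\cat(X)\ge D+1-\nu(\Delta),\qquad\TC(X)\ge2D+1-\alpha(D)-2\nu(\Delta).\]
Both bounds now follow from Lemma \ref{degree}, since $\alpha(D)\ge1$.
\end{proof}

\subsection{The upper bound}\label{upper}

For even $k$ the upper bounds follow from (\ref{standard}). So let $k=2r+1$. Let $\pi:P\to X$ be the projective bundle of $\gamma$, and $T$ its tangent bundle along the fibers. The fiber $\R P^{2r}$ has Euler characteristic $1$, and this allows sections to descend from $P$ to $X$.

\begin{lemma}\label{transfer}
Let $E\to X$ be a fibration with $c$-connected fiber, where $\dim X\le2c+1$. If the join $\pi^*E*S(T)\to P$ with the sphere bundle of $T$ has a section, then so does $E$.
\end{lemma}

\begin{proof}
Multiply the $S(T)$-component of the given section by twice its join coordinate. We get a section $v$ of $T$, together with a section $\sigma$ of $\pi^*E$ over the set where $|v|<2$.

Embed $P$ fiberwise in $X\times\R^L$, and identify the fiberwise normal bundle $\mathcal N$ with an open tubular neighborhood. Define $\tau:X\times S^L\to S^L=\R^L\cup\{\infty\}$ by
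\[\tau(p,u)=u+\frac{v(p)}{1-|v(p)|}\in\mathcal N_p\oplus T_p=\R^L\qquad(u\in\mathcal N_p,\ |v(p)|<1),\]
and by $\tau=\infty$ elsewhere. This is the Becker--Gottlieb construction \cite{BG}. By the Poincar\'e--Hopf theorem, $\tau$ has degree $\chi(\R P^{2r})=1$ on each fiber. So the corresponding self-map $\hat\tau$ of $X\times S^L$ over $X$ is a fiberwise pointed homotopy equivalence.

Let $\varepsilon$ be the map (\ref{euler}). The formula $\tau(p,u)\wedge[\sigma(p),t]$, $0\le t\le1$, extended by the base point where $\tau=\infty$, is a fiberwise pointed null-homotopy of $\varepsilon\circ\hat\tau$. It is continuous because $\sigma$ is defined on the whole compact set where $|v|\le1$. Hence $\varepsilon$ is null-homotopic, and Theorem \ref{thm:KW} applies.
\end{proof}

A point of $P$ is a pair $(\Pi,\ell)$, with $\ell$ a line in $\Pi\in X$. Consider the map
\begin{equation}\label{PtoB}
P\to B=G_{n,2r},\qquad(\Pi,\ell)\mapsto\Pi\cap\ell^\perp.
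\end{equation}
The orientation of $\Pi$ identifies $\ell$ with $\det(\Pi\cap\ell^\perp)$. So the oriented bundle $\pi^*\gamma$ is the pullback of $\eta$, and $T$ is the pullback of $\zeta\otimes\lambda$. Note that
\[\dim B=2rq+2r,\qquad\dim P=2rq+2r+q.\]
Together with (\ref{standard}), the next proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:upper}
Let $k=2r+1$. Then $\cat(X)\le rq+2$. If the class $w_2(\eta)^{rq}w_{2r}(\zeta\otimes\lambda)$ vanishes on $B$, then $\cat(X)\le rq+1$.
\end{proposition}

\begin{proof}
Let $\Gamma\to X$ be the based path fibration and $V\to X$ the oriented orthonormal frame bundle of $\gamma$. Since $\Gamma$ is contractible, there is a map $\Gamma\to V$ over $X$. The Stiefel manifold $V$ is $(q-1)$-connected, so the map of fibers $\Omega X\to SO(k)$ is $(q-1)$-connected. For $N\ge rq+1$ consider the following fibrations over $P$:
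\[\mathcal E=\pi^*(\Gamma^{*N})*S(T),\qquad\mathcal V=\pi^*(V^{*N})*S(T).\]
The map $\mathcal E\to\mathcal V$ factors through the join $\mathcal M_i$ obtained from $\mathcal V$ by replacing only the $i$-th copy of $V$ with $\Gamma$. The fiber of $\Gamma^{*N}$ is $(2N-2)$-connected, and $\dim X=(2r+1)q\le2(2N-2)$. By Lemma \ref{transfer}, a section of $\mathcal E$ therefore implies $\cat(X)\le N$.

\medskip

We first construct a section of $\mathcal V$. This bundle is the pullback of the bundle $\mathcal V_N'$ over $B$ which is the join of $S(\zeta\otimes\lambda)$ with $N$ copies of the frame bundle of $\eta$. Its fiber is $(2N+2r-2)$-connected, and $2N+2r-2\ge\dim B$. So $\mathcal V'_N$ has a section, unique up to vertical homotopy. Let $\sigma$ be its pullback to $P$.

\medskip

Next we identify the obstructions to lifting $\sigma$ to $\mathcal E$. Write $F_{\mathcal E}$, $F_i$ and $F$ for the fibers of $\mathcal E$, $\mathcal M_i$ and $\mathcal V$. They are simply connected, and we treat the maps between them as inclusions. Put $d=q+2(N-1)+2r$. We claim that
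\begin{equation}\label{relative}
\pi_j(F,F_{\mathcal E})=0\ \text{ for }j<d,\qquad\pi_d(F,F_{\mathcal E})\xrightarrow{\ \cong\ }\bigoplus_{i=1}^N\pi_d(F,F_i).
\end{equation}
Let $C$ and $C'$ be the reduced integral chain complexes of $\Omega X$ and $SO(k)$, shifted up by one. With this shift, joins correspond to tensor products. Replace $C\to C'$ by a surjection of free complexes, with kernel $K$. The homology of $C'$ vanishes below degree $2$, and that of $K$ below degree $q$. The kernel of $C^{\otimes N}\to C'^{\otimes N}$ is filtered by the number of factors $K$. A filtration quotient with $j\ge1$ such factors has no homology below degree $jq+2(N-j)$, and this number increases strictly with $j$ because $q\ge3$. So the kernel has no homology below degree $q+2(N-1)$, and in that degree its homology maps isomorphically to that of
\[\bigoplus_{i=1}^NC'^{\otimes(i-1)}\otimes K\otimes C'^{\otimes(N-i)}.\]
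The $i$-th summand is the corresponding kernel for $\mathcal M_i$. Joining with $S^{2r-1}$ raises degrees by $2r$, and the relative Hurewicz theorem gives (\ref{relative}).

The obstructions to lifting $\sigma$ up to homotopy lie in the groups $H^j(P;\pi_j(F,F_{\mathcal E}))$, with local coefficients. For $N=rq+2$ we have $d>\dim P$, so they all vanish. This proves the first assertion.

\medskip

For $N=rq+1$ we have $d=\dim P$, and there is only the primary obstruction. By (\ref{relative}) and naturality, it vanishes if $\sigma$ lifts up to homotopy to each $\mathcal M_i$. The fiber of $\mathcal V'_{N-1}$ is $(\dim B-2)$-connected, and its first nonzero homotopy group is $\Z_2$. So the only obstruction to a section of $\mathcal V'_{N-1}$ is $w_2(\eta)^{rq}w_{2r}(\zeta\otimes\lambda)$. If this class is zero, then for each $i$ the bundle $\mathcal V_N'$ has a section whose $i$-th join coordinate is identically zero. The pullback of this section lifts to $\mathcal M_i$, and it is homotopic to $\sigma$ by the uniqueness noted above. This proves the second assertion.
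\end{proof}

\section{The case $k=3$}\label{three}

From now on $X=\G_{n,3}$ and $q=n-3$. We prove two theorems.

\begin{theorem}\label{thm:TC3}
For all $n\ge6$,
\[2n-6-\alpha(n-3)\le\TC(\G_{n,3})\le\begin{cases}2n-5,&\nu(n-2)\text{ odd},\\2n-3,&\nu(n-2)\text{ even}.\end{cases}\]
\end{theorem}

\begin{theorem}\label{thm:cat3}
For all $n\ge6$ one has $n-2\le\cat(\G_{n,3})\le n-1$. If $n-2$ is not a power of four, then
\[\cat(\G_{n,3})=\begin{cases}n-2,&\nu(n-2)\text{ odd},\\n-1,&\nu(n-2)\text{ even}.\end{cases}\]
\end{theorem}

Some exception is necessary in Theorem \ref{thm:cat3}, since $\G_{6,3}\cong SU(4)/SO(4)$ has unreduced category $4$ by \cite[Theorem 1.1]{MS}.

The upper bounds are quickly obtained. On $B=G_{n,2}$ the class $w_2(\zeta\otimes\lambda)=w_2(\zeta)$ is dual to $G_{n-1,2}=G_{q+2,2}$. By Lemma \ref{parity}, the class in Proposition \ref{prop:upper} vanishes when $\nu(n-2)$ is odd. That proposition and (\ref{standard}) give the upper bounds in both theorems.

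For the lower bounds, let $\varphi:Y\to X$ be the sphere bundle of $\gamma$. It is an orientable manifold, whose points are pairs $(\Pi,v)$ with $v\in\Pi$ a unit vector. Let $x\in H^2(Y;\Z)$ be the Euler class of the oriented plane bundle $\Pi\cap v^\perp$. It reduces to $\varphi^*w_2(\gamma)$. If $U$ is contractible in $X$, then $\varphi^{-1}(U)$ deforms in $Y$ into a fiber $S^2$. Hence
\begin{equation}\label{fiber}
\text{every class in $H^{>2}(Y;\Z)$ vanishes on $\varphi^{-1}(U)$.}
\end{equation}
Recall also that $\G_{j+2,2}$ is the complex quadric $Q_j$. It has no cohomology in odd degrees, and the $j$-th power of the Euler class evaluates to $\pm2$ on it.

\subsection{The case of odd $n$}

\begin{proposition}\label{odd}
If $n$ is odd, then $\cat(X)\ge n-1$ and $\TC(X)\ge2q-\alpha(q)$.
\end{proposition}

\begin{proof}
The map $(\Pi,v)\mapsto\Pi\cap v^\perp$ makes $Y$ an oriented $S^q$-bundle over $Q_{q+1}$. Its Euler class has odd degree and so vanishes. By the Gysin sequence, some $y\in H^q(Y;\Z)$ restricts to a generator on each fiber. Then $\langle x^{q+1}y,[Y]\rangle=\pm2$, and (\ref{fiber}) and Corollary \ref{count}(b) give $\cat(X)\ge q+2=n-1$. Furthermore,
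\[\langle z(x)^{2q+2}(y\times y),[Y\times Y]\rangle=\pm4\binom{2q+2}{q+1}.\]
As $q$ is even, this number has valuation $2+\alpha(q+1)=3+\alpha(q)$. Corollary \ref{count}(a) gives the second inequality.
\end{proof}

\subsection{The case of even $n$}

\begin{proposition}\label{even}
If $n$ is even, then $\cat(X)\ge n-2$ and $\TC(X)\ge2q-\alpha(q)$.
\end{proposition}

\begin{proof}
The map $(\Pi,v)\mapsto v$ makes $Y$ a bundle over $S^{n-1}$ with fiber $Q_q$. Let $y\in H^{n-1}(Y;\Z)$ be the pullback of a generator. Then $y^2=0$ and $\langle x^qy,[Y]\rangle=\pm2$. By (\ref{fiber}) and Corollary \ref{count}(b), $\cat(X)\ge q+1=n-2$.

Since $n-3$ is odd, the Wang sequence shows that $H^{n-3}(Y;\Z)=0$. Let $p_1,p_2:Y\times_XY\to Y$ be the projections. By the Gysin sequence of the oriented $S^2$-bundle $p_1$, we have $p_2^*y=p_1^*y'$ for some $y'$. Restriction to the diagonal gives $y'=y$. Thus $z(y)$ vanishes on $Y\times_XY$.

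If $U\subset X\times X$ admits a section of the endpoint fibration, then its preimage in $Y\times Y$ deforms into $Y\times_XY$, by homotopy lifting. So $z(y)$ vanishes on this preimage. Since
\[\langle z(x)^{2q}z(y)(y\times1),[Y\times Y]\rangle=\pm4\binom{2q}q,\]
Corollary \ref{count}(b) gives $\TC(X)\ge2q+2-(2+\alpha(q))$.
\end{proof}

Theorem \ref{thm:TC3} is now proved. The remaining case of Theorem \ref{thm:cat3} requires Steenrod squares.

\begin{proposition}
Suppose that $m=n-2$ is even and not a power of two, and that $\nu(m)$ is even. Then $\cat(X)\ge n-1$.
\end{proposition}

\begin{proof}
Let $\zeta^\perp$ be the complement of $\zeta$ in $\R^n$. The map (\ref{PtoB}) identifies $P$ with the sphere bundle of the rank $m$ bundle $\xi=\operatorname{Hom}(\lambda,\zeta^\perp)$ over $B=G_{n,2}$. Regard $X$ as a subspace of $BSO(3)=\G_{\infty,3}$. Since $\pi^*\gamma\cong\eta$, the projection $\pi$ extends over the disk bundle to a map
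\[f:(D(\xi),P)\to(BSO(3),X)\]
classifying $\eta$. All cohomology in this proof has $\Z_2$ coefficients.

The complement of $\gamma$ has rank $m-1$, so $g_m$ vanishes on $X$ and lifts to a class $\hat g\in H^m(BSO(3),X)$. On the manifold $\mathbb CP^{m/2}\subset B$ of complex lines in $\R^n$, we have $g_m(\eta)=w_2(\zeta)^{m/2}\ne0$. So $f^*\hat g$ is the only nonzero element of $H^m(D(\xi),P)$, namely the Thom class $\theta$.

Let $M$ be the restriction of $D(\xi)$ to $G_{n-1,2}$. It is a compact manifold of dimension $3m-2$, and by Lemma \ref{parity}
\begin{equation}\label{nonzero}
\langle w_2(\eta)^{m-1}\theta,[M,\partial M]\rangle=1.
\end{equation}
Its tangent bundle is $\zeta(n-1-\zeta)+\lambda(n-\zeta)$ in $KO(M)$. When $\zeta$ is a sum of line bundles, $\zeta^2=2+2\lambda$ and $\lambda\zeta=\zeta$, and this expression becomes $m\eta-2$. The splitting principle thus gives $w(M)=w(\eta)^m$. So the Stiefel--Whitney classes of $M$, and hence its Wu classes, vanish in degrees $1,\dots,2^{\nu(m)}$. That is,
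\begin{equation}\label{wu}
\Sq^jH^{3m-2-j}(M,\partial M)=0\qquad\text{for }1\le j\le2^{\nu(m)}.
\end{equation}

Assume that $\cat(X)\le m$. In a fine triangulation, $\partial M$ is then a union of subcomplexes $A_1,\dots,A_m$ such that each $f:A_i\to X$ is null-homotopic. By homotopy extension, $f:(M,A_i)\to(BSO(3),X)$ is homotopic, as a map of pairs, to a map $f_i$ sending $A_i$ to the base point. Let $\mathfrak m=(w_2,w_3)\subset R$, and define
\[\mu(p_1,\dots,p_m)=f_1^*p_1\cdots f_m^*p_m\in H^*(M,\partial M)\qquad(p_i\in\mathfrak m),\]
where $f_i^*p_i\in H^*(M,A_i)$. This map is $R$-multilinear.

Suppose that the $p_i$ are monomials whose product has more than $m$ factors. Then $\mu(p_1,\dots,p_m)=c\,\mu(u_1,\dots,u_m)$, with $u_i\in\{w_2,w_3\}$ and $c$ a nonconstant monomial. By multilinearity, any factor of $c$ may be exchanged with any $u_i$, and these exchanges generate all permutations of the factors. So the value depends only on $p_1\cdots p_m$. We obtain a linear map $\bar\mu:\mathfrak m^{m+1}\to H^*(M,\partial M)$. It commutes with Steenrod squares by the Cartan formula, since the squares preserve every power of $\mathfrak m$.

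Now $g_m\in\mathfrak m^2$, and $f_m^*g_m$ is the image of $f^*\hat g=\theta$ in $H^m(M,A_m)$. Therefore
\[\bar\mu(w_2^{m-1}g_m)=\mu(w_2,\dots,w_2,g_m)=w_2(\eta)^{m-1}\theta.\]
On the other hand, the polynomials $y_i$ of Lemma \ref{hit} have positive degree, because $m\ge3\cdot2^{\nu(m)}$ and $\nu(m)\ge1$. So $w_2^my_i\in\mathfrak m^{m+1}$, and (\ref{wu}) gives
\[\bar\mu(w_2^{m-1}g_m)=\sum_{i=0}^{\nu(m)}\Sq^{2^i}\bar\mu(w_2^my_i)=0.\]
This contradicts (\ref{nonzero}).
\end{proof}

This finishes the proof of Theorem \ref{thm:cat3}.

\section{Comparison with the zero-divisor cup-length}\label{comp}

For a graded commutative $\Z_2$-algebra $A$, the zero-divisors are the elements of the kernel of the multiplication $A\otimes A\to A$. They form the ideal generated by the elements $z(a)=a\otimes1+1\otimes a$, where $a$ runs over algebra generators of $A$. The number $\zcl(A)$ is the greatest length of a nonzero product of zero-divisors of positive degree. Let $H=H^*(\G_{n,3};\Z_2)$, and write $w_i$ for $w_i(\gamma)$. The following is \cite[Conjecture 4.3]{CPR}, which was proved there for about $5/12$ of the integers between consecutive powers of two.

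\begin{theorem}\label{thm:zcl}
For all $n\ge6$ one has $\zcl(H)=1+\zcl(W_n)$.
\end{theorem}

\begin{proof}
Put $l=\zcl(W_n)$. The inequality $\zcl(H)\ge l+1$ is \cite[Proposition 4.1]{CPR}. Equality was verified by computer in \cite[Section 4]{CPR} for $n\le100$; we rely on this only for $n\le14$. So let $2^t-1\le n\le2^{t+1}-2$ with $t\ge4$. Put $\delta=\min\{3n-2^{t+1}-1,2^{t+1}-4\}$, and let $h$ be the largest integer with $z(w_2)^h\ne0$. We use two known facts. By \cite[Theorem A]{BC}, every class in $H$ of degree less than $\delta$ lies in $W_n$. By \cite[inequality (4.4)]{CPR},
\begin{equation}\label{CPRineq}
6n+h<3(\delta+l)+16.
\end{equation}

Let $\int:H\otimes H\to\Z_2$ be evaluation on the fundamental class, in degree $6n-18$. It is invariant under interchanging the two factors. Hence
\begin{equation}\label{symmetric}
\textstyle\int z(a)S=0\quad\text{for all $a\in H$ and all symmetric $S\in H\otimes H$.}
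\end{equation}

Suppose that $\zcl(H)\ge l+2$. Then there is a nonzero product
\[\Theta=z(a_1)\cdots z(a_p)Z,\qquad Z=z(w_2)^iz(w_3)^j,\qquad p+i+j=l+2,\]
in which $a_1,\dots,a_p$ are homogeneous of degree at least $\delta$. Since $Z\ne0$, we have $p\ge2$ and $i\le h$. Using (\ref{CPRineq}), we get
\[\deg\Theta\ge p\delta+3(l+2-p)-h\ge6n-18+(p-3)(\delta-3).\]
If $p\ge3$, then $\Theta$ must be the top class, which contradicts (\ref{symmetric}).

So $p=2$ and $i+j=l$. By Poincar\'e duality there are homogeneous $b,c\in H$ with $\int\Theta\cdot(b\otimes c)=1$. Their degrees sum to at most $\delta-3$, so $b,c\in W_n$. Then $b\otimes c+c\otimes b$ is a zero-divisor of $W_n$, and it annihilates $Z$ because $Z$ has maximal length. This says that $Z\cdot(b\otimes c)$ is symmetric. Now (\ref{symmetric}), with $a=a_1$ and $S=z(a_2)Z\cdot(b\otimes c)$, gives a contradiction.
\end{proof}

Together with the formula for $\zcl(W_n)$ in \cite[Theorem 3.2]{CPR}, this determines the $\Z_2$-zero-divisor bound for $\TC(\G_{n,3})$. Table \ref{table} compares it with Theorems \ref{thm:TC3} and \ref{thm:cat3}.

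\begin{table}[h]
\centering
\begin{tabular}{||c c c c||}
\hline
$n$ & $1+\zcl(H)$ & range for $\TC(\G_{n,3})$ & $\cat(\G_{n,3})$\rule{0pt}{2.8ex}\\
\hline\hline
$16$ & $22$ & $[23,27]$ & $14$\\
$24$ & $24$ & $[39,43]$ & $22$\\
$35$ & $46$ & $[63,67]$ & $34$\\
$62$ & $92$ & $[113,121]$ & $61$\\
$96$ & $96$ & $[181,187]$ & $94$\\
\hline
\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

The bounds in Theorem \ref{thm:TC3} differ by $3$ when $n=2^s+4$, $s\ge2$. We do not know whether $2n-\TC(\G_{n,3})$ is bounded over all $n$. We also leave open whether $\cat(\G_{n,3})$ is $n-2$ or $n-1$ for $n=4^j+2$, $j\ge2$.

\end{document}
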